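\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dim}{\underline{dim}}
\newcommand{\lang}{\langle\langle\,}
\newcommand{\rang}{\,\rangle\rangle}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
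\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\overline{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}

\begin{document}

\centerline{\Large\bf PBW deformations for wreath products of}
\vskip 2mm
\centerline{\Large\bf preprojective algebras of arbitrary quivers}
\vskip 6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

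\begin{abstract}
We classify the PBW deformations of the wreath product of a symmetric
group with the preprojective algebra of any connected quiver, over any
commutative ring. For a non-Dynkin quiver, they are given by the
parameters of Gan and Ginzburg together with a skew-symmetric form on
the space of loops. For a Dynkin quiver, they all come from deformed
preprojective algebras. The weights which occur form a reduced scheme
over $\Z$, a union of linear subschemes indexed by the factorizations
of the longest element of the Weyl group into orthogonal reflections.
For every connected quiver other than the Jordan quiver, we also
determine all filtered deformations.
\end{abstract}

\section{Introduction}

\subsection{}
Higher rank analogues of the deformed preprojective algebras of
\cite{CBH} were constructed by Gan and Ginzburg in \cite{GG}, as the
answer to a classification problem for affine Dynkin quivers over $\C$.
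In this paper we solve that problem for all connected quivers and all
ground rings. We begin with its formulation.

Let $k$ be a commutative ring. Let $Q$ be a finite connected quiver
with vertex set $I$ and at least one edge; loops and multiple edges are
allowed. \emph{Dynkin} will mean of finite type ADE. The \emph{Jordan
quiver} has one vertex and one loop. In the double $\QQ$, each edge
$a:t(a)\to h(a)$ has a reverse $a^*$. We put $\ep(a)=1$ if $a\in Q$ and
$\ep(a)=-1$ otherwise. Let $B=\bigoplus_{i\in I}ke_i$, and let $E$ be
the $B$-bimodule with $k$-basis the edges $a=e_{h(a)}ae_{t(a)}$ of
$\QQ$. Set
$$r:=\sum_{a\in\QQ}\ep(a)aa^*,\qquad r^i:=e_ir,\qquad
R:=\bigoplus_{i\in I}kr^i.$$
For $\la=\sum\la^ie_i\in B$, let $\Pi_\la:=T_BE/\lang r-\la\rang$, where
the brackets denote a two-sided ideal. We write $\Pi:=\Pi_0$.

Fix $n\geq2$. Let
$$\B:=B^{\ot n},\quad \E_\ell:=B^{\ot(\ell-1)}\ot E\ot B^{\ot(n-\ell)},
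\quad \E:=\bigoplus_\ell\E_\ell,\quad \T:=T_\B\E.$$
For $x\in T_BE$, we denote by $x_\ell\in\T$ the element $x$ placed in
position $\ell$. Let $\R\subset\T$ be the $\B$-bimodule generated by
the $r_\ell$ and the commutators $[a_\ell,b_m]$, for $a,b\in\QQ$ and
$\ell\neq m$. Put $\II:=\lang\R\rang$ and
$$\La:=\T/\II=\Pi^{\ot n},\qquad \A_0:=\La\#S_n,\qquad K:=\B\#S_n.$$
These algebras are graded by the length of paths.

\begin{definition}
A \emph{filtered deformation} of $\A_0$ is a filtered $k$-algebra
$H=\bigcup_{d\geq0}H_{\leq d}$ with an isomorphism of graded algebras
$\gr H\simeq\A_0$. Two of them are \emph{equivalent} if there is a
filtered isomorphism between them inducing the identity of $\A_0$.

Let $\beta:\R\to K$ be $\B$-bilinear and $S_n$-equivariant, with $S_n$
acting on $K$ by conjugation. The algebra
$\A_\beta:=(\T\#S_n)/\lang x-\beta(x)\rang_{x\in\R}$ is a \emph{PBW
deformation} if the natural surjection $\A_0\to\gr\A_\beta$ is bijective.
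\end{definition}

The second notion is the one studied in \cite{GG}. The first also
allows linear terms in the relations, and allows the action of $S_n$ on
the generators to be deformed.

\subsection{}
Let $V:=\bigoplus_ie_iEe_i$ be the span of the loops of $\QQ$. Maps
defined on $V$ are always extended by zero on the other edges. Define a
bilinear form on $E$ by $\om(a,a^*)=-\ep(a)$, and $\om(a,b)=0$ for
edges $b\neq a^*$. Let $s_{\ell m}\in S_n$ be the transposition, and
$\tau_{\ell m}:=\sum_i(e_i)_\ell(e_i)_ms_{\ell m}$.

\begin{definition}\label{defA}
Let $\la\in B$ and $\nu\in k$, and let $\ka$ be a bilinear form on $V$
with $\ka(a,b)=-\ka(b,a)$. The algebra $\A_{n,\la,\nu,\ka}$ is obtained
from $\T\#S_n$ by imposing
\begin{align*}
r_\ell&=\la_\ell+\nu\sum_{m\neq\ell}\tau_{\ell m},\\
[a_\ell,b_m]&=(e_{h(a)})_\ell(e_{h(b)})_m
\big(\ka(a,b)+\nu\,\om(a,b)s_{\ell m}\big)
\qquad(a,b\in\QQ,\ \ell\neq m).
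\end{align*}
\end{definition}

For $\ka=0$ this is the algebra $\A_{n,\la,\nu}$ of \cite{GG}.

We show in \S\ref{s3} that, when $Q$ is not Dynkin, the PBW
deformations of $\A_0$ are exactly the algebras $\A_{n,\la,\nu,\ka}$
(Theorem \ref{thm1}). The same theorem gives all filtered deformations,
unless $Q$ is the Jordan quiver. If $Q$ has no loops, there are no
further ones. If $Q$ has loops, there are new Cherednik type algebras,
governed by an explicit system of quadratic equations. For instance,
every left-symmetric algebra gives rise to one.

Dynkin quivers are treated in \S\ref{s4}. Here $\nu$ must vanish, and
every filtered deformation is of the form $\Pi_\la^{\ot n}\#S_n$. We
find the ideal in $\Z[\la^i]_{i\in I}$ which defines the possible $\la$
(Theorem \ref{thm2}). Over a field the condition says that the longest
element $w_0$ of the Weyl group is a product of reflections in roots on
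which $\la$ vanishes.

\subsection{}
The classification in \cite[Theorem 2.2.1 and Remark 2.2.6]{GG} is over
$\C$. It concerns PBW deformations, for affine Dynkin quivers and for
non-Dynkin quivers without loops. The Hochschild cohomology of wreath
products was computed in characteristic zero by Etingof and Oblomkov
\cite{EO}, and Lemma \ref{twisted}(i) adapts their argument. General
PBW criteria which allow a deformed group action are due to Shepler and
Witherspoon \cite{SW}.

For $n=1$ and $Q$ not Dynkin, one has $\gr\Pi_\la=\Pi$ over any field
\cite[Lemma 2.3]{CK}. For $n=1$, $Q$ Dynkin and $k=\C$, Etingof and Eu
\cite[\S5]{EE2} showed that the weights fixed by $w_0$ give the
universal deformation of $\Pi$. The answer in characteristic $2$ is
quite different. In type $E_8$, where $\Pi$ is rigid over $\C$, we
obtain $2025$ four-dimensional families.

For the Jordan quiver we classify only the PBW deformations. Families
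of deformations with linear terms were found in this case by
Foster-Greenwood and Kriloff \cite{FK}.

\section{Hochschild cohomology}\label{s2}

\subsection{}\label{ss21}
We collect some known facts. Let $P$ be the usual complex of graded
bimodules
$$\Pi\ot_BR\ot_B\Pi\longrightarrow\Pi\ot_BE\ot_B\Pi\longrightarrow
\Pi\ot_B\Pi.$$
Its dual $\Hom_{\Pi^e}(P,\Pi\ot\Pi)$ is isomorphic to $P$ with the
grading lowered by $2$. This is \cite[Proposition 2.5]{CK}, where the
isomorphism is given by a formula with integer coefficients.

Suppose that $k$ is a field. If $Q$ is not Dynkin, then $P$ is a
resolution of $\Pi$ \cite[Theorem 2.7]{CK}, and the Hilbert series of
$\Pi$ does not depend on $k$ \cite{EE1}. If $Q$ is Dynkin, then $\Pi$
is finite dimensional and self-injective \cite{BBK}, and its dimension
does not depend on $k$ (see also Lemma \ref{dimension}). It follows
that $\Pi$ is always a free module when $k=\Z$. It also follows that,
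in the non-Dynkin case, $P$ is a resolution over $\Z$. Both statements
then hold over every ring $k$.

Let $X$ be a graded $\La$-bimodule. A $\B$-bilinear map $\psi:\E\to X$
extends to a derivation $\T\to X$, whose restriction to $\R$ we call
$d\psi$. A map $\R\to X$ is a \emph{cocycle} if it extends to a
$\T$-bilinear map $\II\to X$. The exact sequence
$$0\to\II/\II^2\to\La\ot_\B\E\ot_\B\La\to\La\ot_\B\La\to\La\to0$$
identifies $HH^2(\La,X)$ with the cocycles modulo the maps $d\psi$.
Suppose that $X$ lives in degrees $\geq0$. Then $HH^2(\La,X)_{-2}$ is
the module of cocycles of degree $-2$, and $HH^1(\La,X)_{-1}$ is the
module of maps $\psi$ of degree $-1$ with $d\psi=0$.

\subsection{}
Let $\fg$ consist of the $B$-bimodule endomorphisms $D$ of $E$ for
which there is a scalar $\chi(D)$ with
$$\om(Da,b)+\om(a,Db)=\chi(D)\,\om(a,b).$$
Equivalently, the derivation extending $D$ satisfies $D(r)=\chi(D)r$.
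We write $Z(-)$ for the center of an algebra.

\begin{lemma}\label{untwisted}
Assume that $Q$ is not Dynkin.
\begin{itemize}
\item[\rm(i)] For $m\geq1$ we have $Z(\Pi^{\ot m})_0=k$. If $Q$ is not
the Jordan quiver, then $Z(\Pi^{\ot m})_1=0$.
\item[\rm(ii)] $HH^1(\La,\La)_{-1}=(V^*)^{\oplus n}$, where
$(\phi_1,\ldots,\phi_n)$ is the map
$a_\ell\mapsto\phi_\ell(a)(e_{h(a)})_\ell$.
\item[\rm(iii)] If $Q$ is not the Jordan quiver, every $S_n$-invariant
class in $HH^2(\La,\La)_{-1}$ contains a cocycle of the form
\begin{equation}\label{alpha}
r_\ell\mapsto v_\ell,\qquad [a_\ell,b_m]\mapsto
(e_{h(a)})_\ell(D_ab)_m-(D_ba)_\ell(e_{h(b)})_m,
\end{equation}
where $v\in V$ and $a\mapsto D_a$ is a linear map $V\to\fg$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C:=\Hom_{\Pi^e}(P,\Pi)$, so that $C^{\ot m}$ computes the
Hochschild cohomology of $\Pi^{\ot m}$. The \emph{level} of a cochain
is the degree of its values on the generators. The differential raises
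the level by one.

The level $0$ part of $C$ consists of $B,V^*,B$ in cohomological
degrees $0,1,2$. The differential vanishes on the last two. On the
first it is $b\mapsto\ad b$, with kernel $k$. By choosing a spanning
tree, one sees that its image is a direct summand. So we can split off
a contractible summand from $C$. What remains is a complex $C'$ whose
level $0$ part $C'_0=k\oplus V^*\oplus B$ is free and is killed by the
differential.

The level $1$ cocycles of $C'$ are $Z(\Pi)_1$, $\fg/\ad B$ and $V$, in
cohomological degrees $0,1,2$. For the middle one, suppose that
$D(r^i)=\chi_ir^i$ for all $i$. The tensor $D(r)$ is antisymmetric, so
$\chi_{h(a)}=\chi_{t(a)}$ for every edge, and $D\in\fg$.

The cohomology of $(C')^{\ot m}$ in level $0$ is $(C'_0)^{\ot m}$. In
level $1$ it is the direct sum, over all positions, of the tensor
products having the level $1$ cocycles in that position and $C'_0$
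elsewhere. This gives (i) and (ii), provided that $Z(\Pi)_1=0$ when $Q$
is not the Jordan quiver. Under the same proviso,
$$HH^2(\La,\La)_{-1}=\bigoplus_\ell V\ \oplus\
\bigoplus_{\ell\neq m}V^*\ot(\fg/\ad B).$$
Here $v$ in position $\ell$ is the cocycle $r_\ell\mapsto v_\ell$, and
$\phi\ot D$ in position $(\ell,m)$ is the cocycle
$[a_\ell,b_m]\mapsto\phi(a)(e_{h(a)})_\ell(Db)_m$. Both vanish on the
other generators of $\R$. The group $S_n$ permutes the summands, which
gives (iii).

It remains to consider $z=\sum z^i\in Z(\Pi)_1$, where
$z^i\in e_iEe_i$. If $|I|>1$, take an edge $c:j\to i$ with $j\neq i$.
Then $z^ic=cz^j$ holds in $T_BE$, since $e_iRe_j=0$, and so $z^i=0$.
Now let $Q$ have one vertex and at least two loops, and let $c$ be any
edge. Then $zc-cz\in kr$. The coefficient of $aa^*$ with
$a\neq c,c^*$ shows that $zc=cz$ in $T_BE$. Thus $z\in kc$ for every
$c$, and $z=0$.
\end{proof}

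\subsection{}
We turn to the other summands of $\A_0=\bigoplus_\sigma\La\sigma$.

\begin{lemma}\label{twisted}
Let $\sigma\in S_n$, $\sigma\neq1$.
\begin{itemize}
\item[\rm(i)] If $Q$ is not Dynkin, then $HH^1(\La,\La\sigma)=0$.
Moreover, $HH^2(\La,\La\sigma)_d$ is isomorphic to
$Z(\Pi^{\ot(n-1)})_{d+2}$ if $\sigma$ is a transposition, and is zero
otherwise.
\item[\rm(ii)] If $Q$ is Dynkin, then $HH^2(\La,\La\sigma)_{-2}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\ell$ with $\sigma(\ell)\neq\ell$, and write $\La=\Pi\ot\La'$,
where $\Pi$ is the $\ell$-th factor. There is a spectral sequence
$$HH^p\big(\La',HH^q(\Pi,\La\sigma)\big)\Longrightarrow
HH^{p+q}(\La,\La\sigma).$$
The algebra $\Pi$ acts on $\La\sigma$ on the left through position
$\ell$, and on the right through position $\sigma(\ell)$. Hence
$\La\sigma$ is the free $\Pi$-bimodule $(\Pi\ot\Pi)\ot\Pi^{\ot(n-2)}$.

(i) By the self-duality of $P$, the module $HH^q(\Pi,\La\sigma)$
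vanishes for $q\neq2$. For $q=2$ it is obtained by merging the factors
$\ell$ and $\sigma(\ell)$ via $x\ot y\mapsto yx$, and lowering the
grading by $2$. The result is $\La'\sigma'$, where $\sigma'$ is
$\sigma$ with $\ell$ deleted from its cycle. Therefore
$$HH^j(\La,\La\sigma)_d\simeq HH^{j-2}(\La',\La'\sigma')_{d+2}.$$
We have $\sigma'=1$ exactly when $\sigma$ is a transposition. If
$\sigma'\neq1$, the same formula for $\sigma'$ gives
$HH^0(\La',\La'\sigma')=0$.

(ii) Over a field, $\Pi\ot\Pi$ is an injective bimodule, so
$HH^q(\Pi,\Pi\ot\Pi)=0$ for $q>0$. By universal coefficients, this
holds over $\Z$ and then over $k$. Hence
$HH^2(\La,\La\sigma)=HH^2(\La',X)$, where $X=HH^0(\Pi,\La\sigma)$. As
$\La'$ has quadratic relations, it suffices to show that $X_0=0$.
Suppose that $\xi\in B\ot B$ satisfies $a\xi=\xi a$ for all edges $a$.
The two sides lie in $E\ot B$ and in $B\ot E$, so both vanish. Every
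vertex is the tail of an edge of $\QQ$, so $\xi=0$.
\end{proof}

\section{Non-Dynkin quivers}\label{s3}

\subsection{}
In this section $Q$ is not Dynkin. We first enlarge the family of
Definition \ref{defA}.

Let $\fz\subset\B$ be the span of $1$ and the elements
$\sum_\ell(e_i)_\ell$. For $z\in\fz$ and $c\in E$, define
$z\cdot c\in E$ by $[z,c_\ell]=(z\cdot c)_\ell$. We abbreviate
$e(i,j):=(e_i)_1(e_j)_2$, and similarly for three vertices.

A \emph{datum} $\dd$ consists of:
\begin{itemize}
\item a linear map $D:V\to\fg$, and an element $v=\sum v^i\in V$ with
$v^i\in e_iEe_i$;
\item a linear form $\phi\in V^*$ with $2\phi=0$;
\item elements $\la^i\in\fz$ for $i\in I$, a scalar $\nu\in k$, and a
bilinear map $\ka:V\times V\to\fz$.
\end{itemize}
For $a,b\in E$ we write
$$a\cdot b:=D_ab,\qquad\{a,b\}:=a\cdot b-b\cdot a,\qquad
\chi(a):=\chi(D_a).$$
Let the even permutations act on $\T$ as usual, and let an odd
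permutation $\sigma$ act by
$a_\ell\mapsto(a+\phi(a)e_{h(a)})_{\sigma(\ell)}$. On $\B$ and on $\R$
this is the usual action. Let $\TT$ be the smash product for the new
action. It is filtered, with $\gr\TT=\T\#S_n$. Define $H(\dd)$ to be
the quotient of $\TT$ by the relations
\begin{align}
r^i_1&=(e_i)_1\Big(v_1+\la^i+\nu\sum_{m\neq1}\tau_{1m}\Big),
\label{rel1}\\
[a_1,b_2]&=e(h(a),h(b))\big((a\cdot b)_2-(b\cdot a)_1+\ka(a,b)
+\nu\,\om(a,b)s_{12}\big).\label{rel2}
\end{align}
The conjugates of these relations give a surjection
$\A_0\to\gr H(\dd)$.

\begin{definition}
The datum $\dd$ is \emph{admissible} if the following equations hold
for all $a,b,c\in\QQ$ and $i\in I$. Here $u$ runs over the loops of
$\QQ$ at the vertex $i$.
\begin{itemize}
\item[(A1)] $e(h(a),h(b))\big(\ka(a,b)+\ka(b,a)-\phi(\{a,b\})\big)=0$.
\item[(A2)] $\sum_u\ep(u)\,u\cdot(u^*\cdot c)=v^i\cdot c+\la^i\cdot c$.
\item[(A3)] $\sum_u\ep(u)\,(u^*\cdot c)\cdot u=c\cdot v^i-\chi(c)v^i$.
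\item[(A4)] $e(i,h(c))\big(\sum_u\ep(u)\ka(u,u^*\cdot c)-\ka(v^i,c)
-\chi(c)\la^i\big)=0$.
\item[(A5)] $\nu\big(\sum_u\ep(u)\om(u,u^*\cdot c)-\om(v^i,c)
-\chi(c)\big)=0$ if $c$ is a loop at $i$.
\end{itemize}
If $n\geq3$, we also require:
\begin{itemize}
\item[(B1)] $a\cdot(b\cdot c)-b\cdot(a\cdot c)
=\{a,b\}\cdot c+\ka(a,b)\cdot c$.
\item[(B2)] $e(h(a),h(b),h(c))\sum\big(\ka(a\cdot b,c)
+\ka(c,b\cdot a)\big)=0$, where the sum is over the cyclic
permutations of $a,b,c$.
\item[(B3)] $\nu(\chi(a)+\phi(a))=0$.
\item[(B4)] $\phi(v^i)=0$; and $\phi(\{a,b\})=0$ if $n\geq4$.
\end{itemize}
\end{definition}

\begin{lemma}\label{pbw}
The map $\A_0\to\gr H(\dd)$ is bijective if and only if $\dd$ is
admissible.
\end{lemma}

\begin{proof}
Write the relations (\ref{rel1})--(\ref{rel2}) as $x=\rho(x)$. We shall
produce elements of $\TT_{\leq1}$ which vanish in $H(\dd)$, and which
are zero in $\TT$ exactly when $\dd$ is admissible. This proves
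necessity. We then show that their vanishing is sufficient.

The map $\rho$ is $\B$-bilinear. Conjugate (\ref{rel2}) for the pair
$(b,a)$ by $s_{12}$, and add it to (\ref{rel2}) for $(a,b)$. This gives
the left side of (A1). Conjugation by an odd permutation fixing $1$
changes $\rho(r^i_1)$ by $\phi(v^i)(e_i)_1$. Conjugation by an odd
permutation fixing $1$ and $2$ changes $\rho([a_1,b_2])$ by
$\phi(\{a,b\})e(h(a),h(b))$. So (A1) and (B4) say precisely that $\rho$
extends to an $S_n$-equivariant $\B$-bilinear map $\R\to\TT_{\leq1}$.
Assume them from now on. Put $\tilde x:=x-\rho(x)$ and
$U:=K\widetilde\R=\widetilde\R K$.

As in \cite{GG}, we use the Jacobi and Leibniz identities in $\T$:
\begin{gather}
\sum_{\rm cyc}[a_1,b_2]c_3=\sum_{\rm cyc}c_3[a_1,b_2],\label{jac}\\
r^i_1c_2-\sum_{h(a)=i}\ep(a)[a_1,c_2]a^*_1
=c_2r^i_1+\sum_{h(a)=i}\ep(a)a_1[a^*_1,c_2].\label{leib}
\end{gather}
The first occurs for $n\geq3$, and its sums are over the cyclic
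permutations of $a_1,b_2,c_3$. Each identity has the form
$\sum x'\eta'=\sum\eta x$, with $x,x'\in\R$ and $\eta,\eta'\in\E$. We
claim that the remaining equations are equivalent to the conditions
\begin{equation}\label{lift}
\sum\eta\tilde x-\sum\tilde x'\eta'
=\sum\rho(x')\eta'-\sum\eta\rho(x)\ \in\ U.
\end{equation}
We write $\equiv$ for congruence modulo $U$.

Consider (\ref{jac}), and let $e=e(h(a),h(b),h(c))$. Since $3$-cycles
are even, (\ref{rel2}) has the same form in the positions $(2,3)$ and
$(3,1)$. Also $[s_{12},c_3]=\phi(c)(e_{h(c)})_3s_{12}$. Hence
\begin{align*}
[\rho([a_1,b_2]),c_3]\equiv e\Big(&
(\{a,b\}\cdot c+\ka(a,b)\cdot c)_3-(c\cdot(a\cdot b))_2
+(c\cdot(b\cdot a))_1\\
&+\ka(a\cdot b,c)+\ka(c,b\cdot a)+\nu\,\om(a,b)\phi(c)s_{12}\\
&+\nu\,\om(a\cdot b,c)s_{23}+\nu\,\om(c,b\cdot a)s_{13}\Big).
\end{align*}
Take the cyclic sum. Its components in $\E_1,\E_2,\E_3$ give (B1), and
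its component in $\B$ gives (B2). The coefficient of $es_{23}$ is
$\nu\,\om(b,c)(\chi(a)+\phi(a))$, and similarly for the other two
transpositions. This gives (B3).

Consider (\ref{leib}), and let $e=e(i,h(c))$ and
$\Theta=\nu(e_i)_1[\tau_{12},c_2]$. On one hand,
\begin{align*}
[\rho(r^i_1),c_2]\equiv\Theta+e\Big(&(v^i\cdot c+\la^i\cdot c)_2
-(c\cdot v^i)_1+\ka(v^i,c)\\
&+\nu\,\om(v^i,c)s_{12}+\nu\phi(c)\sum_{m\geq3}\tau_{1m}\Big).
\end{align*}
This must be compared with
$$\Sigma:=\sum_{h(a)=i}\ep(a)\big(\rho([a_1,c_2])a^*_1
+a_1\rho([a^*_1,c_2])\big).$$
The four terms of (\ref{rel2}) contribute to $\Sigma$ as follows. The
first gives $\sum_u\ep(u)[u_1,(u^*\cdot c)_2]$. The second gives
$-e\,(D_cr^i)_1=-\chi(c)\,e\,r^i_1$. The third gives zero, because
loops commute with $\B$ and $\ep(u^*)=-\ep(u)$. The fourth gives
$$\nu(e_i)_1\big(c_1(e_{h(c)})_2-(e_{t(c)})_1c_2
-\phi(c)e(h(c),h(c))\big)s_{12},$$
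which equals $\Theta$ because $2\phi=0$. Thus
\begin{align*}
\Sigma\equiv\Theta-\chi(c)\,e\,\rho(r^i_1)+e\sum_u\ep(u)\Big(&
(u\cdot(u^*\cdot c))_2-((u^*\cdot c)\cdot u)_1\\
&+\ka(u,u^*\cdot c)+\nu\,\om(u,u^*\cdot c)s_{12}\Big).
\end{align*}
The components in $\E_2$, $\E_1$, $\B$ and $\B s_{12}$ give (A2), (A3),
(A4) and (A5). The components in $\B s_{1m}$ for $m\geq3$ give (B3)
again. This proves the claim, and also necessity.

Now let $\dd$ be admissible. The rest of the proof is the usual
argument for Koszul algebras, cf.\ \cite{BG}; we include it because $k$
is arbitrary. Let $\N\subset\E\R\cap\R\E$ be the $\B$-bimodule
generated by the $S_n$-translates of (\ref{jac}) and (\ref{leib}).
Since $U$ is a $K$-bimodule, (\ref{lift}) holds for every element of
$\N$. The resolution $P^{\ot n}\ot_\La\B$ of $\B$ gives an exact
sequence
\begin{equation}\label{koszul}
\A_0\ot_\B\N\longrightarrow\A_0\ot_\B\R\longrightarrow\A_0\ot_\B\E.
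\end{equation}
Put $\JJ_d:=\sum_{p+q=d-2}\TT_{\leq p}U\TT_{\leq q}$. It suffices to
prove, by induction on $d$, that
$\JJ_d\cap\TT_{\leq d-1}\subset\JJ_{d-1}$.

Modulo $\JJ_{d-1}$, an element $f$ of the left side has the form
$\sum g\eta+\sum g'\tilde x$, with
$$\sum g\ot\eta\in\JJ_{d-1}\ot_\B\E,\qquad
\sum g'\ot x\in\TT_{\leq d-2}\ot_\B\R.$$
The degree $d$ part of $f$ vanishes. So the symbol of $\sum g'\ot x$ in
$\A_0\ot_\B\R$ is killed by the second map of (\ref{koszul}), and it
comes from $\A_0\ot_\B\N$. By (\ref{lift}), we can move the
corresponding terms into the first sum, modulo $\JJ_{d-1}$. We may
therefore assume that this symbol is zero, and take
$g'\in\JJ_{d-2}+\TT_{\leq d-3}$. Then
$g'\tilde x\in\JJ_{d-1}\TT_{\leq1}$, so the second sum can be absorbed
into the first. Now the vanishing of the degree $d$ part of $f$ allows
us to take $g\in\JJ_{d-1}\cap\TT_{\leq d-2}$. By induction
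$g\in\JJ_{d-2}$, and so $f\in\JJ_{d-1}$.
\end{proof}

\subsection{}
We come to the first of our two main theorems.

\begin{theorem}\label{thm1}
Let $k$ be a commutative ring, let $n\geq2$, and let $Q$ be a connected
non-Dynkin quiver.
\begin{itemize}
\item[\rm(i)] The algebra $\A_\beta$ is a PBW deformation if and only
if its defining relations are those of $\A_{n,\la,\nu,\ka}$, for some
$\la,\nu,\ka$ as in Definition \ref{defA}.
\item[\rm(ii)] If $Q$ is not the Jordan quiver, the filtered
deformations of $\Pi^{\ot n}\#S_n$ are, up to equivalence, exactly the
algebras $H(\dd)$ with $\dd$ admissible.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $D,v,\phi$ are zero, that the $\la^i$ are scalars, and
that $\ka$ is scalar valued and skew-symmetric. Then $\dd$ is
admissible and $H(\dd)=\A_{n,\la,\nu,\ka}$. So by Lemma \ref{pbw}, all
the algebras listed are deformations.

Let $H$ be a filtered deformation, so that $H_{\leq0}=K$. As $\E$ is a
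projective $\B$-bimodule, it has a $\B$-bilinear lift
$\pi:\E\to H_{\leq1}$. We extend it to a homomorphism $\pi:\T\to H$.
For $f\in\II$ of degree $d$, we have $\pi(f)\in H_{\leq d-1}$. Taking
its symbol defines a cocycle $\alpha:\R\to\A_0$ of degree $-1$. Any
other lift is $\pi+\psi$ with $\psi:\E\to K$, and its cocycle is
$\alpha+d\psi$.

\emph{Step 1: the choice of $\pi$.} In this step $Q$ is not the Jordan
quiver. For $\sigma\in S_n$, the map
$\eta\mapsto\sigma\pi(\sigma^{-1}(\eta))\sigma^{-1}$ is another lift,
say $\pi+\psi_\sigma$. Its cocycle is the translate of $\alpha$ by
$\sigma$. Hence the class of $\alpha$ is $S_n$-invariant. By Lemmas
\ref{untwisted} and \ref{twisted}, we can choose $\pi$ so that $\alpha$
is given by (\ref{alpha}).

Now $\alpha$ itself is invariant, so $d\psi_\sigma=0$. By the same
lemmas, $\sigma\mapsto\psi_\sigma$ is a group $1$-cocycle with values
in $(V^*)^{\oplus n}$. Shapiro's lemma gives
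$$H^1\big(S_n,(V^*)^{\oplus n}\big)=\Hom(S_{n-1},V^*).$$
Any such homomorphism sends the even permutations to $0$, and the odd
ones to some $\phi$ with $2\phi=0$. Adding an element of
$(V^*)^{\oplus n}$ to $\pi$ does not change $\alpha$. We may therefore
assume that $\psi_\sigma=0$ for even $\sigma$, and
$\psi_\sigma=(\phi,\ldots,\phi)$ for odd $\sigma$. Then $\pi$ extends
to a homomorphism $\TT\to H$.

If $H=\A_\beta$, we skip this step and use the obvious lift, for which
$D,v,\phi$ are zero. The next two steps apply to the Jordan quiver as
well. For $x\in\R$, write
$$\pi(x)=\pi(\alpha(x))+\sum_\sigma\beta_\sigma(x),\qquad
\beta_\sigma(x)\in\B\sigma.$$

\emph{Step 2: the terms $\beta_\sigma$ with $\sigma\neq1$.} Let
$f\in\II$ have degree $d$. Since $\alpha$ takes values in $\La$, we
have $\pi(f)=\pi(f')+g$, with $f'\in\T$ of degree $d-1$ and
$g\in H_{\leq d-2}$. The element $f'$ is unique modulo $\II$, and a
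different choice changes the symbol of $g$ by an element of $\La$. So
the component of this symbol in $\La\sigma$ is a well-defined
$\T$-bilinear function of $f$. It extends $\beta_\sigma$, which is
therefore a cocycle.

By Lemmas \ref{twisted}(i) and \ref{untwisted}(i), $\beta_\sigma=0$
unless $\sigma$ is a transposition. For a transposition, the cocycles
of degree $-2$ form a free $k$-module of rank one. The cocycle coming
from $\A_{n,0,1,0}$ generates this module, because one of its
coefficients is $1$. So $\beta_\sigma$ is a multiple of it. The two
actions of $S_n$ on $\E\oplus\B$ differ only by terms in $\B$. Hence
conjugation shows that the multiple is the same scalar $\nu$ for all
transpositions.

\emph{Step 3: the term $\beta_1$.} Let $f=\beta_1([a_1,b_2])$ and
$e=e(h(a),h(b))$. By $\B$-bilinearity, $f\in e\B$, and $f=0$ unless $a$
and $b$ are loops. For $p\geq3$, apply $\pi$ to (\ref{jac}) in the
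positions $1,2,p$, and rewrite the result as in the proof of Lemma
\ref{pbw}. The component of the degree one symbol in $\E_p$ gives
$$[f,c_p]=e\,(D'c)_p,\qquad D'=[D_a,D_b]-D_{\{a,b\}}.$$
Regard $f$ as a function of the vertices $i_3,\ldots,i_n$ in the
remaining positions. The formula says that moving any $i_p$ along an
edge $c$ changes $f$ by an amount which depends only on $c$. As $Q$ is
connected, $f$ is a constant plus $\sum_{p\geq3}g(i_p)$ for a function
$g$ on $I$. Thus $f=e\,\ka(a,b)$ with $\ka(a,b)\in\fz$.

In the same way, (\ref{leib}) in the positions $1,p$ gives, for
$p\geq2$,
$$[\beta_1(r^i_1),c_p]=(e_i)_1(D''c)_p,\qquad
D''=\sum_u\ep(u)D_uD_{u^*}-D_{v^i}.$$
Hence $\beta_1(r^i_1)=(e_i)_1\la^i$ with $\la^i\in\fz$.

We have found a datum $\dd$ and a filtered homomorphism $H(\dd)\to H$.
The composite $\A_0\to\gr H(\dd)\to\gr H$ is the identity, and its first
arrow is onto. So $H(\dd)\to H$ is an equivalence, and $\dd$ is
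admissible by Lemma \ref{pbw}. This proves (ii). If $H=\A_\beta$, then
$D'=D''=0$, so $\ka(a,b)$ and $\la^i$ can be taken in $k$. By (A1),
$\ka$ is skew-symmetric. This proves (i).
\end{proof}

\begin{remark}
Suppose that $Q$ has no loops. Then (A2) forces the $\la^i$ to be
scalars. Moreover the lift $\pi$ is unique, since each edge changes the
multiset $\{i_1,\ldots,i_n\}$ while $K$ preserves it. So the
equivalence classes of filtered deformations are in bijection with the
pairs $(\la,\nu)\in B\times k$. When $Q$ has loops, different data can
give equivalent deformations.
\end{remark}

\begin{remark}
Let $k$ be a field and let $Q$ have $g$ loops. The number of PBW
parameters other than $\la$ is $1+g(2g-1)$, or $1+g(2g+1)$ in
characteristic $2$. In particular, the parameter $\ka$ has to be added
in the case of type $A_0$ of \cite[Theorem 2.2.1]{GG}; cf.\ \cite{FK}.
It appears there because the symplectic representation $(\C^2)^n$ of
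$S_n$ is decomposable.
\end{remark}

\subsection{}
When $\nu$ is invertible, the equations simplify a great deal. We
illustrate this for one vertex.

\begin{example}
Let $Q$ have one vertex and $g\geq2$ loops, so that $E=V$ and $\fz=k$.
Let $n\geq3$, and suppose that $2$ and $\nu$ are invertible. Then
$\phi=0$. By (B1) and (B3), the product $a\cdot b$ is left-symmetric,
and its left multiplications lie in $\mathfrak{sp}(V,\om)$. By (A1) and
(B2), $\ka$ is a $2$-cocycle of the Lie algebra $(V,\{\,,\})$. By (A5),
$v=\sum_u\ep(u)\,u\cdot u^*$. The scalar $\la$ is arbitrary.

The other equations are consequences of these. Indeed, (A2) follows
from (B1). For (A4), apply (B2) to $(u,u^*,c)$, multiply by $\ep(u)$,
sum over $u$, and use $D_c(r)=0$. For (A3), let $M_c$ be right
multiplication by $c$. Any endomorphism $M$ satisfies
$\sum_u\ep(u)\om(u,Mu^*)=-\tr M$. So pairing (A3) with $b$ turns it
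into $\tr(M_bM_c)=\tr M_{c\cdot b}$. This holds because (B1) gives
$M_{c\cdot b}-M_bM_c=[D_c,M_b]$.

For instance, let $\fa$ be a left-symmetric algebra which is free of
rank $g$. Take $V=\fa\oplus\fa^*$, and let $D_{x+\xi}$ be left
multiplication by $x$ on $\fa$ and minus its transpose on $\fa^*$. If
$D\neq0$, the class of (\ref{alpha}) is nonzero, so $H(\dd)$ is not
equivalent to any PBW deformation.
\end{example}

\section{Dynkin quivers}\label{s4}

\subsection{}
From now on $Q$ is Dynkin. We identify $\Z^I$ with the root lattice.
Let $x_i$ be the simple roots, $\varpi_i$ the fundamental weights, and
$(\,,)$ the form for which roots have square $2$. Put
$\cS:=\Sym(\Z^I)=\Z[x_i]_{i\in I}$. We regard $\la\in B$ as the ring
homomorphism $\cS\to k$ sending $x_i$ to $\la^i$. We call $\Pi_\la$
\emph{PBW} if the surjection $\Pi\to\gr\Pi_\la$ is bijective.

\begin{definition}
A \emph{frame} is a set $F$ of pairwise orthogonal positive roots such
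that the product of the corresponding reflections is $w_0$. Let
$$J:=\bigcap_F\,(F)\ \subset\ \cS,$$
where $F$ runs over the frames, and $(F)$ is the ideal generated by $F$.
\end{definition}

Let $\Phi_\la$ be the system of roots $\gamma$ with $\la(\gamma)=0$,
and let $W_\la$ be its Weyl group. Let $w_\la\in W_\la$ be the element
which makes all positive roots of $\Phi_\la$ negative. In
characteristic zero, the next lemma can be extracted from
\cite[\S7]{CBH}. For modules attached to extremal weights when $\la=0$,
cf.\ \cite{BK}.

\begin{lemma}\label{dimension}
Let $k$ be a field. Then $\Dim\Pi_\la e_i=\varpi_i-w_\la\varpi_i$.
Consequently, $\Pi_\la$ is PBW if and only if $w_0\in W_\la$, and this
holds if and only if $\la$ vanishes on some frame.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. For finite dimensional
$\Pi_\la$-modules, \cite[Proposition 2.6]{CK} states that
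\begin{equation}\label{ext}
\dim\Ext^1(N,L)=\dim\Hom(N,L)+\dim\Hom(L,N)-(\Dim N,\Dim L).
\end{equation}
If $L$ is simple, this shows that $\gamma=\Dim L$ has
$(\gamma,\gamma)\leq2$, so $\gamma$ is a root. Taking the trace of $r$
on $L$ gives $\gamma\in\Phi_\la$. In the other direction, a
representation of $Q$ extends to a $\Pi_\la$-module if $\la$ kills the
dimension vectors of all its direct summands \cite[Theorem 3.3]{CB}. By
Gabriel's theorem, every positive root of $\Phi_\la$ is therefore the
dimension vector of a module.

Let $M=\Pi_\la e_i$, which is finite dimensional. For a quotient
$N=M/M'$, put $\mu(N):=\varpi_i-\Dim N$. Let $L$ be simple, of
dimension vector $\gamma$. We have $\dim\Hom(M,L)=(\varpi_i,\gamma)$.
So (\ref{ext}) and the long exact sequence give
$$\dim\Hom(M',L)=(\mu(N),\gamma)+\dim\Hom(L,N).$$
If $c:=(\mu(N),\gamma)>0$, then $M'$ maps onto $L^{\oplus c}$. This
yields a larger quotient of $M$, whose weight $\mu(N)-c\gamma$ is the
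reflection of $\mu(N)$ in $\gamma$.

Start from $N=0$ and repeat this as long as possible. We reach a
quotient $N=M/M'$ with $\mu(N)\in W_\la\varpi_i$, and with
$(\mu(N),\Dim L)\leq0$ for all finite dimensional modules $L$. Thus
$\mu(N)$ is antidominant for $\Phi_\la$, and $\mu(N)=w_\la\varpi_i$.

Formula (\ref{ext}) for the pair $(M,M)$ gives
$(\mu(M),\mu(M))=(\varpi_i,\varpi_i)$. With $\delta=\Dim M'$, we also
have
$$(\mu(M),\mu(M))=(\varpi_i,\varpi_i)-2(\mu(N),\delta)
+(\delta,\delta).$$
Since $(\mu(N),\delta)\leq0$, we get $\delta=0$. This proves the
formula.

It follows that $\Pi_\la$ is PBW exactly when $w_\la=w_0$, that is,
when $w_0\in W_\la$. Finally, an involution in a Weyl group is a
product of reflections in orthogonal roots \cite[Lemma 5]{Ca}. We apply
this to $W_\la$.
\end{proof}

\subsection{}\label{ss42}
To pass from fields to rings, we need a bound on the number of
equations for $\la$.

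Choose a homogeneous basis of the preprojective algebra $\Pi_\Z$ over
$\Z$, and lift it to homogeneous elements of the path algebra. For any
$k$ and $\la$, this gives a surjection of $k$-modules
$k\ot_\Z\Pi_\Z\to\Pi_\la$. It is bijective exactly when $\Pi_\la$ is
PBW. Let $N$ be its kernel in the universal case $k=\cS$, $\la^i=x_i$.
Let $J_0\subset\cS$ be the ideal generated by the coordinates of the
elements of $N$. This ideal is homogeneous and contains no nonzero
constants. By base change,
\begin{equation}\label{J0}
\Pi_\la\text{ is PBW}\iff\la(J_0)=0.
\end{equation}

\begin{lemma}\label{obstruction}
Let $k$ be a field. Let $\fj$ be the ideal generated by $J_0$ in
$\cS_k:=k[x_i]_{i\in I}$, and let $\fm:=(x_i)_{i\in I}$. Then the
number of minimal generators of $\fj$ of degree $d$ is at most
$\dim(\Pi/[\Pi,\Pi])_{2d-2}$.
\end{lemma}

\begin{proof}
Put $\cS':=\cS_k/\fm\fj$, $\cS'':=\cS_k/\fj$ and $G:=\fj/\fm\fj$. Let
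$T:=T_BE$ and $Y:=T\ot_BR\ot_BT$. Let $\mu:Y\to T$ be the
multiplication, and $\fa$ its image. Define
$$\mu':\cS'\ot Y\to\cS'\ot T,\qquad
p\ot r^i\ot q\mapsto p(r^i-x_ie_i)q,$$
and define $\mu''$ over $\cS''$ in the same way. The snake lemma gives
an exact sequence
$$\Ker\mu'\longrightarrow\Ker\mu''\stackrel{\partial}{\longrightarrow}
G\ot\Pi\longrightarrow\operatorname{Coker}\mu'.$$
The image of $\partial$ is the span of the image of $N$, whose
coordinates span $G$.

By (\ref{J0}), the cokernel of $\mu''$ is free over $\cS''$. Hence
$\Ker\mu''/\fm\Ker\mu''=\Ker\mu$, and $\partial$ factors through a
$T$-bilinear map on $\Ker\mu$. This map kills the elements
$\mu(y)y'-y\mu(y')$, since they lift to $\Ker\mu'$. Let $\overline Y$
be the quotient of $Y$ by the span of these elements, and let $\Omega$
be the kernel of $\overline Y\to\fa$. Then $\fa$ kills $\Omega$ on both
sides, and $\partial$ gives an injection
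$$G^*\hookrightarrow\Hom_{\Pi^e}(\Omega,\Pi).$$
It sends the dual of the part of $G$ of polynomial degree $d$ to maps
of degree $-2d$.

We have $\fa\overline Y=\overline Y\fa$, so
$\overline Y/\overline Y\fa=\Pi\ot_BR\ot_B\Pi$. Since $T$ is
hereditary, $\fa$ is a projective right $T$-module. Therefore
$$0\to\Omega\to\Pi\ot_BR\ot_B\Pi\to\fa/\fa^2\to0$$
is exact, and $\Omega$ is the kernel of the first map of $P$. By the
self-duality of $P$, it is the bimodule
$$\Hom_{\Pi^e}(\Pi,\Pi\ot\Pi)=\Hom_\Pi(\Pi^*,\Pi)$$
with the grading raised by $2$. As $\Pi$ is self-injective, the
bimodule $\Pi^*$ is invertible, with inverse $\Hom_\Pi(\Pi^*,\Pi)$.
Tensoring with $\Pi^*$, we obtain
$$\Hom_{\Pi^e}(\Omega,\Pi)_{-2d}\simeq\Hom_{\Pi^e}(\Pi,\Pi^*)_{2-2d}
=\big((\Pi/[\Pi,\Pi])_{2d-2}\big)^*.$$
This proves the lemma.
\end{proof}

We shall use this for $k=\F_2$. Schedler computed $\Pi/[\Pi,\Pi]$ over
$\Z$ in \cite[Theorem 13.1.1]{Sc}. His result shows that, over $\F_2$,
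its part of positive degree has a homogeneous basis in the degrees
$2d_1-2,\ldots,2d_s-2$ listed below. In the third row $m\geq2$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
Q&2d_j-2&d_j&\text{number of frames}\\ \hline
A_l&\text{none}&\text{none}&1\\
D_{2m},\ D_{2m+1}&4,8,\ldots,4m-4&3,5,\ldots,2m-1&(2m-1)!!\\
E_6&4&3&3\\
E_7&4,8,16&3,5,9&135\\
E_8&4,8,16,28&3,5,9,15&2025
\end{array}
\end{equation}

The last column is obtained as follows. Let
$X:=\{x\in\Z^I\mid w_0x=-x\}$. The frames are the orthogonal bases of
$\mathbb{Q}\ot X$ which consist of positive roots. In the five cases,
the roots in $X$ form a system of type $A_1\times\cdots\times A_1$,
$D_{2m}$, $D_4$, $E_7$, $E_8$. The frames of $D_{2m}$ correspond to the
perfect matchings of $2m$ points. The roots orthogonal to a given root
of $E_7$ form $D_6$, so $E_7$ has $63\cdot15/7=135$ frames. The roots
orthogonal to a given root of $E_8$ form $E_7$, so $E_8$ has
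$120\cdot135/8=2025$ frames. In every case, \emph{the number of frames
is $d_1\cdots d_s$}.

\subsection{}
We can now prove the second main theorem.

\begin{theorem}\label{thm2}
Let $k$ be a commutative ring, let $n\geq2$, and let $Q$ be a Dynkin
quiver.
\begin{itemize}
\item[\rm(i)] Every filtered deformation of $\Pi^{\ot n}\#S_n$ is
equivalent to $\A_{n,\la,0,0}=\Pi_\la^{\ot n}\#S_n$ for a unique
$\la\in B$.
\item[\rm(ii)] The algebra $\Pi_\la^{\ot n}\#S_n$ is a PBW deformation
if and only if $\la(J)=0$. The same condition is necessary and
sufficient for $\Pi_\la$ to be PBW.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Color the vertices of the tree $Q$ alternately black and white, and
consider the parity of the number of black entries of
$(i_1,\ldots,i_n)$. It is changed by $\E$, and preserved by $K$ and by
$\R$. So there are no nonzero $\B$-bilinear maps $\E\to K$ or
$\R\to\E\ot kS_n$. In the notation of the proof of Theorem \ref{thm1},
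the lift $\pi$ is therefore unique, hence equivariant, and $\alpha=0$.
Thus $H$ is equivalent to $\A_\beta$ for a unique $\beta$, which is a
cocycle of degree $-2$.

By Lemma \ref{twisted}(ii), $\beta$ takes values in $\B$. Since there
are no loops, $\beta([a_\ell,b_m])=0$. Now (\ref{leib}) shows that
$\beta(r_1)$ commutes with $c_p$ for all edges $c$ and all $p\geq2$.
Hence $\beta(r_1)=\la_1$ for some $\la\in B$. By equivariance,
$\beta(r_\ell)=\la_\ell$ for all $\ell$.

(ii) The surjection $k\ot_\Z\Pi_\Z\to\Pi_\la$ of \S\ref{ss42} is
bijective if and only if its $n$-th tensor power is. So by (\ref{J0}),
we have to prove that $J_0=J$. By Lemma \ref{dimension}, these two
ideals have the same zeros in every field, and hence the same radical.

Let $F$ be a frame. For $x\in X$ we have
$2x=\sum_{\gamma\in F}(x,\gamma)\gamma$. So the torsion subgroup
$X/\Z F$ of $\Z^I/\Z F$ is killed by $2$. Therefore $\cS/(F)$ has the
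form $\Z[y_1,\ldots,y_p,z_1,\ldots,z_q]/(2z_1,\ldots,2z_q)$, which is
reduced. It follows that $J$ is the radical of $J_0$.

Take $k=\cS/J_0$ and $\la^i=x_i$. The components $e_j\Pi_\la e_i$ are
then free, with ranks given by $\varpi_i-w_0\varpi_i$. Taking the trace
of $r$ on $\Pi_\la e_i$ gives $\varpi_i-w_0\varpi_i\in J_0$. Hence
\begin{equation}\label{sandwich}
(2X)\subset J_0\subset J\subset(X).
\end{equation}
The abelian group $\cS/(X)$ is free. So $(X)/J_0$ is a direct summand
of the group $\cS/J_0$. It is killed by $2$, and therefore embeds in
$\cS/(J_0,2)$. Its subgroup $J/J_0$ consists of nilpotent elements. It
thus suffices to show that the ring $\cS/(J_0,2)$ is reduced.

The zero set of $J_0$ over $\overline\F_2$ is the union of the linear
subspaces $L_F:=\{\la\mid\la(F)=0\}$. None of these contains another.
Indeed, suppose that a root vanishes on $L_F$. It lies in
$\Z F+2\Z^I$, so its product with each $\gamma\in F$ is even. It cannot
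be orthogonal to all of $F$, because $w_0$ fixes no root. Hence it
belongs to $\pm F$. By (\ref{table}), the zero set therefore has exactly
$d_1\cdots d_s$ irreducible components.

By Lemma \ref{obstruction} and (\ref{table}), the image of $J_0$ modulo
$2$ is generated by linear forms together with forms $f_1,\ldots,f_s$
of degrees $d_1,\ldots,d_s$. For the moment we allow $f_j=0$. Let $Y_0$
be the subspace over $\overline\F_2$ defined by the linear forms, and
let $Y_j$ be the set of zeros of $f_j$ in $Y_{j-1}$. Write $\deg Y_j$
for the sum of the degrees of the irreducible components of the cone
$Y_j$. B\'ezout's theorem gives
$$\deg Y_j\leq d_j\deg Y_{j-1}.$$
Since $d_j>1$, the inequality is strict if $f_j$ vanishes on a
component of $Y_{j-1}$. But $\deg Y_s=d_1\cdots d_s$, so this never
happens. Thus $f_1,\ldots,f_s$ is a regular sequence on $Y_0$. It
defines a complete intersection of degree $d_1\cdots d_s$, which has
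$d_1\cdots d_s$ components. Each component then has multiplicity one. A
complete intersection has no embedded components, so this one is
reduced.
\end{proof}

\begin{remark}
Define $i\mapsto\bar\imath$ by $w_0x_i=-x_{\bar\imath}$. If $2$ is
invertible in $k$, then (\ref{sandwich}) shows that $\la(J)=0$ if and
only if $\la^{\bar\imath}=-\la^i$ for all $i$. Over $\C$ these are the
weights found in \cite{EE2}.
\end{remark}

\begin{example}
Let $k$ be a field of characteristic $2$. In type $D_4$, with central
vertex $0$, the condition of Theorem \ref{thm2} is
$$\la^1=\la^2=\la^3,\qquad\la^0\la^1(\la^0+\la^1)=0.$$
In type $E_8$, every frame spans a sublattice with quotient
$(\Z/2\Z)^4$. So the PBW deformations are parametrized by a union of
$2025$ subspaces of dimension $4$ in $k^8$. In every other
characteristic, both types have only the trivial filtered deformation.
\end{example}

\end{document}
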